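\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ca}{\mathcal C}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathrm i}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\bf Optimal stability for recovering a locally rough interface together with an embedded obstacle and the surrounding medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In two dimensions, point-source data at one frequency on a line segment are known to determine a locally rough interface, the wave number below it, and an embedded obstacle or inhomogeneity. We find the optimal order of stability for this problem. If two data sets differ by $\e$, then the wave numbers differ by $O(\e^\theta)$, interfaces of class $C^m$ ($m>0$) by $O(|\log\e|^{-m})$, and obstacles of class $C^s$ ($s>1$) by $O(|\log\e|^{-s})$. Corresponding estimates hold for an unknown impedance and an unknown refractive index. None of the logarithmic exponents can be increased. The estimates remain valid for phaseless data.
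\end{abstract}

\section{Introduction}

We study how accurately a buried object, the locally rough interface covering it and the surrounding medium can be recovered together from two-dimensional acoustic measurements. Such problems arise in ground-penetrating radar and seabed imaging, where the overburden is seldom known in advance and the data are always noisy.

Let $f$ be a continuous function with compact support. Its graph $\Gamma$ divides the plane into $\Omega_1=\{x_2>f(x_1)\}$ and $\Omega_2=\{x_2<f(x_1)\}$. The wave number is a known constant $\kappa_1>0$ in $\Omega_1$ and an unknown constant $\kappa_2>0$, $\kappa_2\ne\kappa_1$, in $\Omega_2$. The lower region contains either an impenetrable obstacle $D$, in which case we set $n=1$, or an inhomogeneity with refractive index $n$, in which case we set $D=\emptyset$. Put $q=\kappa_1^2$ in $\Omega_1$ and $q=\kappa_2^2n$ in $\Omega_2$. A point source at $x_s\in\Omega_1$ generates the total field $u(\cdot,x_s)$ satisfying
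\begin{equation}\label{model}
\left\{\begin{aligned}
&\Delta u+qu=-\delta_{x_s}&&\text{in }\R^2\setminus\ov D,\\
&\mathcal Bu=0&&\text{on }\pa D,\\
&\textstyle\int_{|x|=r}|\pa_ru-\I\kappa u|^2\,ds\to0&&\text{as }r\to\infty,
\end{aligned}\right.
\end{equation}
with $\kappa=\kappa_j$ in $\Omega_j$. On each component of $\pa D$ either $\mathcal Bu=u$ or $\mathcal Bu=\pa_\nu u+\I\lambda u$, where $\lambda\ge0$ and $\nu$ is the exterior normal of $D$. A field obeying the last condition in \eqref{model} is called outgoing. In $\Omega_1$ the scattered field is $u^s=u-\Phi_{\kappa_1}$, where $\Phi_\kappa(x,y)=\frac{\I}{4}H_0^{(1)}(\kappa|x-y|)$. It is measured for $x$ and $x_s$ on the segment $\Gamma_{b,a}=[-a,a]\times\{b\}$, $b>\|f\|_\infty$. For two scatterers we write
\[
\e=\sup_{x,x_s\in\Gamma_{b,a}}|u_1^s(x,x_s)-u_2^s(x,x_s)|.
\]

Yang, Li and Zhang \cite{YLZ} proved that $\e=0$ implies the equality of $(\Gamma,\kappa_2,D,\mathcal B)$, or of $(\Gamma,\kappa_2,n)$, for Lipschitz interfaces and $C^2$ obstacles. Uniqueness theorems for non-local interfaces are given in \cite{LZ,WY}, and reconstruction methods in \cite{LYZ,LY}. We know of no stability estimate for the simultaneous problem. In a known background there are logarithmic estimates for obstacles, unknown boundaries, inclusions and impedances \cite{Is,ABRV,AD,Si}, with exponents that are not identified. Logarithmic moduli cannot be avoided \cite{Al,Ma,DR}. For planar potentials in $H^\sigma$, $0<\sigma\le1$, $\sigma\ne1/2$, the exponent $\sigma/2$ was obtained in \cite{BIY}. The recent paper \cite{Ph} establishes optimal rates, with phaseless and with finitely many data, for an inhomogeneous medium in three-dimensional free space.

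Under a priori bounds on $f$ in $C^m$, on $\pa D$ in $C^s$, on $\lambda$ in $C^\mu$ and on $n-1$ in $H^\sigma$, we prove (Theorems \ref{main1} and \ref{main2})
\begin{equation}\label{summary}
\begin{gathered}
|\kappa_{2,1}-\kappa_{2,2}|\le C\e^\theta,\qquad \|f_1-f_2\|_\infty\le C|\log\e|^{-m},\qquad d_H(\pa D_1,\pa D_2)\le C|\log\e|^{-s},\\
\|\lambda_1-\lambda_2\|_\infty\le C|\log\e|^{-\mu},\qquad \|n_1-n_2\|_{L^2}\le C|\log\e|^{-\sigma},
\end{gathered}
\end{equation}
where $d_H$ is the Hausdorff distance. The exponents range over
\begin{equation}\label{range}
m>0,\qquad s>1,\qquad \max(0,s-3)<\mu\le s-1,\qquad \sigma>0,
\end{equation}
and none of them can be increased in \eqref{summary} (Theorem \ref{optimal}). The uniqueness theorems of \cite{YLZ} are recovered for continuous interfaces and $C^1$ obstacles. For $D$, $\lambda$ and $n$ our examples match \eqref{summary} up to a constant. For $f$ they rule out every larger exponent, but not a gain slower than all powers of $|\log\e|$. We do not determine the best $\theta$.

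Recovering first the interface and then the object beneath it would compose two logarithms. We avoid this by showing that the difference of the two Green's functions is $O(\e^\theta)$ on both sides of the interface, although the interfaces are only logarithmically close. Smallness is carried through the flat part of $\Gamma$. This needs a H\"older estimate for $\kappa_2$, and a way of leaving the segment $\Gamma_{b,a}$, on which the normal derivative is not measured. Both come from a reflection combined with a classical transformation operator \cite{Mar}. The unknowns then decouple. For each of them we use test solutions of frequency about $|\log\e|$ and bound the errors relative to the unknown difference itself, which gives the exact exponents.

Section 2 fixes the class of scatterers and collects auxiliary results. Section 3 treats the direct problem. The H\"older estimates and uniqueness are proved in Section 4, the stability theorems in Section 5, and their optimality in Section 6. Section 7 deals with phaseless data and finitely many measurements.

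\section{Preliminaries}

\subsection{Function spaces and admissible scatterers}

If $m=k+\alpha$ with $k$ an integer and $0<\alpha\le1$, then $C^m$ means $C^{k,\alpha}$; thus $m=1$ is the Lipschitz class. We write $\T=\R/2\pi\mathbb Z$ and $[\Delta,\chi]v=2\nabla\chi\cdot\nabla v+v\Delta\chi$, and identify $x$ with $z=x_1+\I x_2$. Cut-off functions are smooth and real.

Fix $0<b_0<b$ and $M>b_0+1$. A \emph{scatterer} $\Sc$ consists of $\kappa_2$, a continuous $f$ with $\supp f\subset[-M,M]$ and $|f|\le b_0$, and an object in
\[
K_f=\{|x_1|\le M,\ -M\le x_2\le f(x_1)-1/M\}.
\]
The object is of one of two kinds. It may be a finite, possibly empty, union $D$ of $C^1$ Jordan domains with disjoint closures in $K_f$, with $\lambda$ continuous. Or it may be an index $n\in L^\infty$ with $\im n\ge0$ and $\supp(n-1)\subset K_f$. Outside $K_0=[-M,M]\times[-M,b_0]$ the medium is the flat two-layered one.

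Given exponents as in \eqref{range}, a scatterer is \emph{admissible} if
\begin{itemize}
\item $1/M\le\kappa_2\le M$, $|\kappa_2-\kappa_1|\ge1/M$ and $\|f\|_{C^m}\le M$;
\item the components of $D$ have mutual distances at least $1/M$, and each is bounded by a curve $\gamma:\T\to\R^2$ with $\|\gamma\|_{C^s}\le M$ and $|\gamma(t)-\gamma(t')|\ge\operatorname{dist}(t,t')/M$;
\item $\lambda$ is the restriction of a nonnegative function with $\|\lambda\|_{C^\mu(\R^2)}\le M$;
\item $\|n\|_\infty+\|n-1\|_{H^\sigma(\R^2)}\le M$.
\end{itemize}
This class is sequentially compact. Convergence here means that $\kappa_2$ converges, $f$ and $\lambda$ converge locally uniformly, $n-1$ converges in $L^2$, and the curves $\gamma$ converge in $C^1$, with the number of components and the types of boundary condition fixed.

The positive constants $C,c,\theta$ may change from line to line. They depend on the a priori data $\kappa_1,a,b,b_0,M,m,s,\mu,\sigma$ and on fixed auxiliary sets. For scatterers not assumed admissible they may also depend on the scatterers. We assume $\e<1$ and call a quantity \emph{small} if it is at most $C\e^\theta$.

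\subsection{The background Green's function}

Let $\kappa_0=\kappa_1$ for $x_2>0$ and $\kappa_0=\kappa_2$ for $x_2<0$. Let $\G_0$ be the volume potential of the two-layered Green's function. We use two known facts; see \cite[Section 2.2 and Theorem 3.1]{YLZ} and \cite{CH,BHY,LYZZ}.
\begin{itemize}
\item[(G1)] For $\phi\in L^2$ with compact support, $\G_0\phi$ is the unique outgoing solution of $\Delta u+\kappa_0^2u=-\phi$.
\item[(G2)] If $u$ is an outgoing solution of $\Delta u+\kappa_0^2u=0$ outside a disc and $\im\int_{|x|=r}\ov u\,\pa_ru\,ds\le0$ for large $r$, then $u=0$ outside the disc.
\end{itemize}
Now allow $\kappa_j^2$ to be replaced by $\kappa_j^2+\I\eta$, $0\le\eta\le1$, and write $B_r=\{|x|<r\}$. Then
\begin{itemize}
\item[(G3)] $\G_0:L^2(B_r)\to H^2(B_r)$ is bounded and $\frac12$-H\"older continuous in $(\kappa_2,\eta)$, for admissible $\kappa_2$.
\end{itemize}
To see this, take the Fourier transform in $x_1$ and put $\beta_j=(\kappa_j^2+\I\eta-\xi^2)^{1/2}$. The resulting one-dimensional Green's function is an entire function of $(\beta_1,\beta_2)$ divided by $\beta_1+\beta_2$. For bounded $\xi$ this denominator stays away from zero, since $\beta_1^2-\beta_2^2=\kappa_1^2-\kappa_2^2$. For large $\xi$ the resolvent identity applies. Plancherel's theorem and interior regularity give (G3).

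\subsection{Some auxiliary results}

We use the following form of propagation of smallness \cite[Theorems 1.7 and 5.1]{ARRV}.
\begin{itemize}
\item[(P)] Let $O$ be a bounded domain, $K\subset O$ compact and $B\subset O$ a disc. Let $\Delta w+qw=g$ in $O$, with $q$ real, $|q|\le C_0$ and $\|w\|_{L^2(O)}\le1$. If $\|g\|_{L^2(O)}+\|w\|_{L^2(B)}\le\eta\le1$, then $\|w\|_{H^1(K)}\le C\eta^\theta$, with $C,\theta$ depending only on $O,K,B,C_0$. If $q$ is constant and $g=0$, the bound on $B$ may be replaced by $|w|+|\pa_\nu w|\le\eta$ on a fixed segment in $O$.
\end{itemize}

The next lemma is the transformation operator of \cite[Chapter 1]{Mar} for a constant potential.

\begin{lemma}\label{trans}
Let $O$ be a disc centered on $\{x_2=0\}$. There is a bounded operator $T$ on $L^2(O)$ such that $TV=V$ for $x_2>0$ and $(\Delta+\kappa_0^2)TV=T(\Delta+\kappa_1^2)V$ for smooth $V$.
\end{lemma}

\begin{proof}
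Put $d=\kappa_2^2-\kappa_1^2$ and, for $y<0$,
\[
TV(x_1,y)=V(x_1,y)+\int_{-y}^yk(y,t)V(x_1,t)\,dt,\qquad
k(y,t)=\sum_{j\ge0}\Big(-\frac d4\Big)^{j+1}\frac{(y+t)^{j+1}(y-t)^j}{j!\,(j+1)!}.
\]
Then $k_{yy}-k_{tt}+dk=0$, $k(y,y)=-dy/2$ and $k(y,-y)=0$. Integration by parts gives $(\pa_y^2+d)TV=T\pa_y^2V$ for $y<0$. Moreover $TV$ and $V$ have the same Cauchy data at $y=0$.
\end{proof}

Let $\Ca$ and $\ov\Ca$ be the Cauchy transforms, so that $\ov\pa\Ca=\pa\ov\Ca=\mathrm{id}$. On compactly supported functions they map $L^4$ to $W^{1,4}_{\rm loc}$ and $L^{4/3}$ to $L^4$.

\begin{lemma}\label{cgo}
Let $|q|\le C_0$ and let $q$ vanish outside a disc $B$. For large $\zeta\in\mathbb C$ the equation $\Delta v+qv=0$ has a solution $v=e^{\I\zeta z}(1+r)$ in $B$ with $\|r\|_\infty\le C/|\zeta|$. If in addition $\|q(\cdot+y)-q\|_{L^4}\le C_0|y|^\gamma$ for some $0<\gamma<1$, then
\[
r=\frac{\I\,\Ca q}{4\zeta}+O(|\zeta|^{-1-\gamma})\qquad\text{in }L^\infty(B).
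\]
\end{lemma}

\begin{proof}
Put $Sg=e^{-2\I\re(\zeta z)}\,\ov\Ca(e^{2\I\re(\zeta z)}g)$. For $g$ supported in a fixed disc we have $(\pa+\I\zeta)Sg=g$, $\|Sg\|_\infty\le C\|g\|_{L^4}$ and $\I\zeta Sg=g-S\pa g$. Hence $\|Sg\|_\infty\le C|\zeta|^{-1}\|g\|_{W^{1,4}}$. Let $\chi_0$ be a cut-off equal to $1$ on $B$. The equation $r=-\frac14S\big(\chi_0\Ca(q(1+r))\big)$ is then solved by contraction in $L^\infty$, and gives the required $v$. Furthermore
\[
r=\frac{\I}{4\zeta}(\chi_0\Ca q-Sg)+O(|\zeta|^{-2}),\qquad g=\pa(\chi_0\Ca q).
\]
Under the additional hypothesis, $\|g(\cdot+y)-g\|_{L^4}\le C|y|^\gamma$. Split $g$ into its mollification at scale $1/|\zeta|$ and the remainder. The two bounds for $S$ give $\|Sg\|_\infty\le C|\zeta|^{-\gamma}$.
\end{proof}

\section{The well-posedness with uniform bounds}

The direct problem is solved in \cite{YLZ}. We need rougher scatterers and bounds that are uniform over the admissible class.

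\begin{theorem}\label{forward}
For every scatterer and every $\phi\in L^2$ supported in $B_r$, the problem $\Delta u+qu=-\phi$, $\mathcal Bu=0$ has a unique outgoing solution $u=\G\phi$, and
\[
\|\G\phi\|_{H^1(B_r\setminus\ov D)}\le C_r\|\phi\|_{L^2},\qquad \int(\G\phi)\psi\,dx=\int\phi\,\G\psi\,dx.
\]
On the admissible class $C_r$ is uniform, and $\G\phi\in L^2_{\rm loc}$, extended by zero to $D$, depends continuously on the scatterer.
\end{theorem}

\begin{proof}
Uniqueness follows from Green's identity, (G2) and unique continuation. If $q$ is replaced by $q+\I\eta$ with $\eta>0$, the Lax--Milgram lemma gives a solution in $H^1(\R^2\setminus\ov D)$, and the solution operator is symmetric.

We claim that the stated bound holds uniformly for small $\eta\ge0$. We may assume that $K_0\cup\supp\phi\subset B_{r-2}$. Let $\chi\in C_0^\infty(B_{r-1})$ equal $1$ on $B_{r-2}$. Then
\begin{equation}\label{ext}
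(1-\chi)u=\G_0[\Delta,\chi]u.
\end{equation}
By Caccioppoli's inequality, \eqref{ext} and (G3), all local $H^1$ norms of $u$ are controlled by $\|u\|_{L^2(B_r)}+\|\phi\|_{L^2}$. So if the claim fails, there are scatterers $\Sc_k\to\Sc$, numbers $\eta_k\to0$ and solutions $u_k$ with $\|u_k\|_{L^2(B_r)}=1$ and $\phi_k\to0$. Pull $u_k$ back by diffeomorphisms that map $D$ onto $D_k$ and tend to the identity in $C^1$. A subsequence converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$ to a nonzero solution of the homogeneous problem for $\Sc$. It is outgoing by \eqref{ext} and (G3), which contradicts uniqueness. The same passage to the limit with $\phi$ fixed gives existence, symmetry and continuity.
\end{proof}

If $\chi$ is a cut-off at $y\in\Omega_1$, then $u(\cdot,y)=\chi\Phi_{\kappa_1}(\cdot,y)+\G[\Delta,\chi]\Phi_{\kappa_1}(\cdot,y)$. Thus $u(x,y)$ is the kernel of $\G$. On compact subsets of $\Omega_1\times\Omega_1$ the field $u^s$ is uniformly bounded, and the data depend continuously on the admissible scatterer.

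\begin{lemma}\label{change}
If $\kappa_2$ is replaced by another admissible value $\kappa_2'$ in an admissible scatterer, the data change by at most $C|\kappa_2-\kappa_2'|^{1/2}$.
\end{lemma}

\begin{proof}
Let $u=u(\cdot,x_s)$, and let $\chi$ be as in \eqref{ext} with $\Gamma_{b,a}\subset B_{r-2}$. The function $u+(1-\chi)(\G_0'-\G_0)[\Delta,\chi]u$ is outgoing for the new scatterer. By (G3) it solves the new problem up to a source supported in $B_r$ with norm $O(|\kappa_2-\kappa_2'|^{1/2})$. Apply Theorem \ref{forward} and interior estimates.
\end{proof}

For two scatterers put $F=\G_1-\G_2$, $F[\phi,\psi]=\int(F\phi)\psi\,dx$ and $Q=q_1-q_2$, and let $F(x,y)$ be the kernel of $F$. Let $\chi\in C_0^\infty$ be locally constant near the obstacles. Let $v_j$ satisfy the homogeneous equation and the boundary condition of $\Sc_j$ near $\supp\chi$, and set
\begin{equation}\label{phi}
\phi_j=-[\Delta,\chi]v_j .
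\end{equation}
Then $\G_j\phi_j=\chi v_j$, and symmetry gives
\begin{equation}\label{wron}
F[\phi_1,\phi_2]=\int\nabla(\chi^2)\cdot(v_2\nabla v_1-v_1\nabla v_2)\,dx.
\end{equation}
If $\chi$ vanishes near the obstacles, then $(\Delta+q_2)(\chi v_1)=-\phi_1-Q\chi v_1$, and similarly for $v_2$. We obtain a version of Alessandrini's identity:
\begin{equation}\label{ident}
F\phi_1=\G_2(Q\chi v_1),\qquad F\phi_2=\G_1(Q\chi v_2),\qquad F[\phi_1,\phi_2]=\int Q\chi^2v_1v_2\,dx.
\end{equation}

\section{H\"older estimates and uniqueness}

Let $x^*=(x_1,2b-x_2)$ and $w^*(x)=w(x^*)$.

\subsection{The wave number}

The following test solutions are in the spirit of Ikehata's enclosure method \cite{Ik}.

\begin{lemma}\label{test}
Let $p$ lie outside both embedded objects, and use Cartesian coordinates centered at $p$. Suppose that near $p$ there is an open set $E\subset\{x_2<A_0x_1^2\}$, $A_0\ge0$, such that $q_1=q_2=\kappa_1^2$ off $E$ and $Q$ equals a constant $\eta$ on $E$. Put $\varphi=x_2-(A_0+1)(x_1^2-x_2^2)$. Let $B$ be a sufficiently small disc about $p$, and let $\chi\in C_0^\infty(B)$ equal $1$ on the concentric disc of half the radius. For large $N$ there are solutions $v_j$ such that the sources \eqref{phi} have the following properties.
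\begin{itemize}
\item[(i)] $\phi_j=\phi_j^++\phi_j^-$, where $\phi_j^+$ is supported in a fixed compact subset of $B\setminus\ov E$, $\|\phi_j^+\|_{L^2}\le e^{CN}$ and $\|\phi_j^-\|_{L^2}\le Ce^{-cN}$.
\item[(ii)] $|v_j|\le2$ on $E\cap B$, and $F\phi_j$ is bounded in $L^2_{\rm loc}$ independently of $N$.
\item[(iii)] $|F[\phi_1,\phi_2]|\ge\frac12|\eta|\int_E\chi^2e^{2N\varphi}\,dx$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $P(z)=-\I z-(A_0+1)z^2$ is conformal near $0$, and $\re P=\varphi$. Apply Lemma \ref{cgo} in the variable $P(z)$ with $\I\zeta=N$, and take a complex conjugate for $j=2$. This gives
\[
v_1=e^{NP}(1+O(1/N)),\qquad v_2=e^{N\ov P}(1+O(1/N))
\]
uniformly near $\ov B$. If the radius $\rho$ of $B$ is small, then $\varphi\le-|x|^2/2$ on $\ov E\cap B$. Hence $\varphi\le-\rho^2/8$ on $\ov E\cap\supp\nabla\chi$. Let $\phi_j^-$ be the restriction of $\phi_j$ to $\{\varphi<-\rho^2/16\}$. Interior estimates give (i), and \eqref{ident} gives (ii) and (iii).
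\end{proof}

\begin{theorem}\label{kappa}
For any two scatterers, $|\kappa_{2,1}-\kappa_{2,2}|\le C\e^\theta$.
\end{theorem}

\begin{proof}
Let $O=\{0<x_2<2b\}\setminus(K_0\cup K_0^*)$. This is a connected set which is invariant under $x\mapsto x^*$ and lies above both interfaces. On $O\times O$ the kernel
\[
F^e(x,y)=F(x,y)+F(x^*,y)+F(x,y^*)+F(x^*,y^*)
\]
solves the Helmholtz equation in each variable and is even about $\{x_2=b\}$. Its normal derivatives on $\Gamma_{b,a}$ vanish, and $|F^e|\le4\e$ on $\Gamma_{b,a}\times\Gamma_{b,a}$. Applying (P) in $x$ and then in $y$ shows that $F^e$ is small on compact subsets of $O\times O$.

Use Lemma \ref{test} at $p=(M+2,0)$, with $E=\{x_2<0\}$ and $\eta=\kappa_{2,1}^2-\kappa_{2,2}^2$. Then
\begin{equation}\label{low}
|F[\phi_1,\phi_2]|\ge c|\eta|N^{-2}.
\end{equation}
Put $s_j=(q_j-\kappa_1^2)\chi v_j$, which is bounded by (ii). The function $(\chi v_j)^*$ is supported above both interfaces, and $(\Delta+\kappa_1^2)(\chi v_j)^*=-\phi_j^*-s_j^*$. Hence $F\phi_j^*=-Fs_j^*$, so $F\phi_j^*$ is also bounded in $L^2_{\rm loc}$. By (i), (ii) and the smallness of $F^e$,
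\begin{equation}\label{even}
F[\phi_1+\phi_1^*,\phi_2+\phi_2^*]=\iint F^e(x,y)\phi_1^+(x)\phi_2^+(y)\,dx\,dy+O(e^{-cN})=O(\e^\theta e^{CN}+e^{-cN}).
\end{equation}

It remains to discard the reflected sources. Let $\Delta Z+\kappa_1^2Z=0$ in $B$, and let $T_j$ be the operator of Lemma \ref{trans} for $\kappa_{2,j}$. Since $(\Delta+q_j)T_jZ=0$, we have $\int\phi_jT_jZ=0$. Since $T_jZ=Z$ on $\supp\phi_j^+$,
\[
\Big|\int\phi_jZ\,dx\Big|=\Big|\int\phi_j^-(Z-T_jZ)\,dx\Big|\le Ce^{-cN}\|Z\|_{L^2(B)}.
\]
The choices $Z=(F\phi_1)^*$, $(F\phi_2)^*$ and $(F\phi_1^*)^*$ show that $F[\phi_1,\phi_2^*]$, $F[\phi_1^*,\phi_2]$ and $F[\phi_1^*,\phi_2^*]$ are $O(e^{-cN})$. With \eqref{low} and \eqref{even} we get $|\eta|\le CN^2(\e^\theta e^{CN}+e^{-cN})$ for all large $N$. Take $N$ to be a small multiple of $|\log\e|$, or let $N\to\infty$ if $\e=0$.
\end{proof}

\subsection{The Green's function away from the scatterers}

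\begin{theorem}\label{bulk}
Suppose $\kappa_{2,1}=\kappa_{2,2}$. Let $O$ be a bounded domain that meets $\{x_2>b\}$ and avoids both embedded objects, and suppose $q_1=q_2$ in $O$. For every compact $K\subset O$,
\[
|F[\phi,\psi]|\le C\e^\theta\|\phi\|_{L^2}\|\psi\|_{L^2}\qquad\text{whenever }\supp\phi\cup\supp\psi\subset K.
\]
\end{theorem}

\begin{proof}
Let $w$ be an outgoing solution of $\Delta w+\kappa_0^2w=0$ outside $K_0$, with uniform bounds on compact sets. We claim that if $w$ is small on $\Gamma_{b,a}$, then it is small on compact subsets of $\{x_2>b\}$.

By (P), $w+w^*$ is small on compact subsets of the strip $|x_2-b|<b-b_0$. Let $\psi_0(x_2)$ be smooth, equal to $0$ for $x_2\le(b_0+b)/2$ and to $1$ for $x_2\ge b$. The function $V=\psi_0w-(1-\psi_0)w^*$ is smooth in the whole plane, and
\[
(\Delta+\kappa_1^2)V=[\Delta,\psi_0](w+w^*)
\]
is small on bounded sets. Let $W=TV$ as in Lemma \ref{trans}. Then $(\Delta+\kappa_0^2)W$ is small on bounded sets, and $W=w$ for $x_2\ge b$. By (P), $W-w$ is small on compact subsets of $\R^2\setminus K_0$. Now let $\chi\in C_0^\infty$ equal $1$ near $K_0$. The function $Z=\chi W+(1-\chi)w$ is outgoing, and
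\[
(\Delta+\kappa_0^2)Z=\chi(\Delta+\kappa_0^2)W+[\Delta,\chi](W-w)
\]
is small and compactly supported. By (G1) and (G3), $Z$ is small on bounded sets. Since $Z=w$ for $x_2\ge b$, the claim follows.

Fix a disc $B$ with closure in $O\cap\{x_2>b\}$. Apply the claim to $F(\cdot,y)$, first for $y\in\Gamma_{b,a}$ and then, by symmetry, for $y\in B$. Thus $F(x,y)$ is small on $B\times B$. For every $\phi$ the function $F\phi$ solves the homogeneous equation in $O$. By (P), the operator $F:L^2(B)\to L^2(K)$ is small. So is its transpose $F:L^2(K)\to L^2(B)$. One more application of (P) completes the proof.
\end{proof}

\subsection{Uniqueness of the inverse problem}

\begin{theorem}\label{unique}
If $\e=0$, then $\kappa_{2,1}=\kappa_{2,2}$ and $f_1=f_2$. If both objects are impenetrable, then also $(D_1,\mathcal B_1)=(D_2,\mathcal B_2)$.
\end{theorem}

\begin{proof}
The wave numbers agree by Theorem \ref{kappa}. By Theorem \ref{bulk}, $F(x,y)=0$ for $x,y$ above both interfaces.

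Suppose $f_1(t_0)>f_2(t_0)$. For large $A$, a maximum point $t_1$ of $f_1(t)-A(t-t_0)^2$ is close to $t_0$. Then $p=(t_1,f_1(t_1))$ lies above $\Gamma_2$, and a parabola touches $\Gamma_1$ from above at $p$. After a rotation, Lemma \ref{test} applies with $E=\{x_2<f_1(x_1)\}$ and $\eta=\kappa_2^2-\kappa_1^2\ne0$. Since $F[\phi_1^+,\phi_2^+]=0$, it gives $\int_E\chi^2e^{2N\varphi}\le Ce^{-cN}$. This is impossible, because $\varphi(p)=0$ and $E$ has positive measure in every neighborhood of $p$. So $f_1=f_2$.

For the obstacles we use singular sources, as in \cite{KK}. Let $O$ be the unbounded component of $\R^2\setminus(\ov{D_1}\cup\ov{D_2})$. By Theorem \ref{bulk}, $u_1(x,y)=u_2(x,y)$ for $x,y\in O$. Suppose $D_1\ne D_2$. Both exteriors are connected, so after relabeling there is $p\in\pa O\cap\pa D_1$ outside $\ov{D_2}$. Then $u_2-\Phi_{\kappa_2}$ is smooth near $(p,p)$, and $u_2(\cdot,y)$ satisfies the condition $\mathcal B_1$ at $p$ for $y=p+t\nu(p)$, $t>0$ small. But as $t\to0$,
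\[
|u_2(p,y)|\sim\frac{|\log t|}{2\pi},\qquad|\pa_\nu u_2(p,y)|\sim\frac1{2\pi t},
\]
which is a contradiction. Finally, if the boundary conditions differed on an arc, $u_1(\cdot,x_s)$ would have zero Cauchy data there, contrary to unique continuation.
\end{proof}

\section{Stability of the inverse problem}

Both stability theorems are proved by contradiction, and the proofs begin in the same way. Consider a sequence of pairs of admissible scatterers, with objects of one kind, along which $\e\to0$. We suppress the index. By Theorem \ref{kappa} and Lemma \ref{change}, we may replace $\kappa_{2,2}$ by $\kappa_{2,1}=:\kappa_2$, and the data then still differ by a small amount. Pass to a subsequence along which both scatterers converge. The limits have equal data. By Theorem \ref{unique} they have the same interface $f$ and, in the impenetrable case, the same $(D,\mathcal B)$.

Let $\Sigma=\{(t,f(t)):|t|\le M\}$. Put $S=\Sigma\cup\ov D$ in the impenetrable case and $S=\Sigma\cup K_f$ otherwise. The set $\R^2\setminus S$ is connected. Far enough along the sequence, Theorem \ref{bulk} applies to any fixed compact subset of it. So for a fixed cut-off $\chi$ with $K=\supp\nabla\chi$ disjoint from $S$, the sources \eqref{phi} satisfy
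\begin{equation}\label{key}
|F[\phi_1,\phi_2]|\le C\e^\theta\|v_1\|_{H^1(K)}\|v_2\|_{H^1(K)}.
\end{equation}
From now on the constants may depend on the sequence.

\subsection{The case of an impenetrable obstacle $D$}

We need solutions that concentrate at one boundary point, as in boundary determination for Calder\'on's problem \cite{Br}. Fix $0\ne c_0\in C_0^\infty(1,2)$, real-valued. For small $\ell>0$ define, on $\T\times(0,\infty)$,
\[
U(t,y)=\ell\sum_{k\ge1}c_0(k\ell)\cos(kt)\cosh(ky)
\]
in the impedance case. In the sound-soft case replace $\cosh$ by $\sinh$. The function $U$ is real and harmonic. Summation by parts gives, for each fixed $A_1$,
\begin{equation}\label{decay}
|\nabla^iU(t,y)|\le C\ell^{-i}(1+|t|/\ell)^{-3}\qquad(|t|\le\pi,\ 0\le y\le A_1\ell,\ i\le2).
\end{equation}
By Parseval's identity $\int|\nabla U(t,0)|^2dt\ge c/\ell$, and in the impedance case $\int U(t,0)^2dt\ge c\ell$.

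\begin{lemma}\label{packet}
Let $\tilde q$ and $\tilde\lambda$ be bounded by $C_0$. For small $\ell$ the equation $\Delta v+\tilde qv=0$ in $\T\times(0,\infty)$, with $\pa_yv+\I\tilde\lambda v=0$ (respectively $v=0$) at $y=0$, has a solution $v=U+w$ such that
\[
\|v\|_{H^1(y<1)}\le e^{C/\ell},\qquad\|w\|_{H^1(y<A_1\ell)}\le C\ell,\qquad\|w(\cdot,0)\|_{L^2}\le C\ell^{3/2}.
\]
\end{lemma}

\begin{proof}
Choose $N\in\mathbb N+\frac12$ between $3/\ell$ and $4/\ell$, and put $\|g\|_N=\|e^{-Ny}g\|_{L^2}$. We first solve $\Delta w=g$, $\pa_yw(\cdot,0)=\psi$. For the Fourier mode $e^{\I jt}$, with $k=|j|$, take
\[
w_j(y)=\begin{cases}
\psi_j\dfrac{\sinh ky}{k}+\displaystyle\int_0^y\frac{\sinh k(y-y')}{k}\,g_j(y')\,dy',&k<N,\\[3mm]
-\psi_j\dfrac{e^{-ky}}{k}-\dfrac1{2k}\displaystyle\int_0^\infty\big(e^{-k|y-y'|}+e^{-k(y+y')}\big)g_j(y')\,dy',&k>N.
\end{cases}
\]
For the Dirichlet condition take $\psi=0$ and change the sign of $e^{-k(y+y')}$. After conjugation by $e^{-Ny}$, the integral kernels are dominated by convolution kernels with $L^1$ norm $C/|N^2-k^2|$. Since $|N-k|\ge\frac12$, Young's inequality and direct integration of the $\psi$ terms give
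\begin{gather*}
\|w\|_N+\|w(\cdot,0)\|_{L^2}+\ell\|\nabla w\|_N\le C\ell\big(\|g\|_N+\|\psi\|_{L^2}\big),\\
\|\nabla w\|_{L^2(y<A_1\ell)}\le C\big(\|g\|_N+\ell^{1/2}\|\psi\|_{L^2}\big).
\end{gather*}
Now put $g=-\tilde q(U+w)$ and $\psi=-\I\tilde\lambda(U+w)|_{y=0}$. For small $\ell$ this fixed point problem is a contraction in the norm $\|w\|_N+\|w(\cdot,0)\|_{L^2}$. We have $\|U\|_N\le C\ell$ and $\|U(\cdot,0)\|_{L^2}\le C\ell^{1/2}$. Therefore $\|g\|_N\le C\ell$ and $\|\psi\|_{L^2}\le C\ell^{1/2}$, and the estimates follow.
\end{proof}

\begin{theorem}\label{main1}
There are $C,\theta,\e_0>0$, depending only on the a priori data, with the following property. If two admissible scatterers have impenetrable obstacles and $\e\le\e_0$, then
\begin{equation}\label{est1}
|\kappa_{2,1}-\kappa_{2,2}|\le C\e^\theta,\qquad\|f_1-f_2\|_\infty\le C|\log\e|^{-m}.
\end{equation}
Moreover, the components of $D_1$ and $D_2$ can be paired so that each pair $(D_1',D_2')$ has the same type of boundary condition and
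\begin{equation}\label{est2}
d_H(\pa D_1',\pa D_2')\le C|\log\e|^{-s},\qquad\|\lambda_1-\lambda_2\|_{L^\infty(\pa D_1')}\le C|\log\e|^{-\mu}.
\end{equation}
The last estimate refers to impedance components.
\end{theorem}

\begin{proof}
The first estimate is Theorem \ref{kappa}. Suppose that the rest fails. Then there is a sequence as above along which either the pairing does not exist, or the ratio of the two sides in one of the estimates tends to infinity. Both obstacles converge to $(D,\mathcal B)$, so the pairing eventually exists. We show that the ratios cannot tend to infinity.

\medskip\noindent\emph{Step 1: the interface.}
Let $\delta=\|f_1-f_2\|_\infty$; then $\delta\to0$. Choose $\chi$ equal to $1$ near $\Sigma$ and to $0$ near $S\setminus\Sigma$. On $\supp\chi$ the coefficients $q_j$ take only the values $\kappa_1^2$ and $\kappa_2^2$. These two-valued functions, restricted to a large disc, satisfy the hypotheses of Lemma \ref{cgo} with $\gamma=\min(m,1)/4$. Let $\omega$ be large, $\xi\in\R$ and $2\zeta=\xi-\I\omega$. Use the lemma for $q_1$, and with $z,\zeta$ replaced by $\ov z,\ov\zeta$ for $q_2$. This gives solutions of size $e^{C|\zeta|}$ with
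\[
v_1v_2=e^{\I\xi x_1+\I\omega x_2}\Big(1+\frac{a_1(x)}{\xi-\I\omega}+\frac{a_2(x)}{\xi+\I\omega}+O(|\zeta|^{-1-\gamma})\Big),
\]
where $a_1,a_2$ are bounded and independent of $\xi,\omega$. Put $a_0=1$ and
\[
I_k(t)=\int_{f_2(t)}^{f_1(t)}a_k(t,y)e^{\I\omega y}\,dy,\qquad\hat I_k(\xi)=\int I_k(t)e^{\I\xi t}\,dt.
\]
Then $|I_k|\le C\delta$, and \eqref{ident} and \eqref{key} give
\[
\hat I_0(\xi)+\frac{\hat I_1(\xi)}{\xi-\I\omega}+\frac{\hat I_2(\xi)}{\xi+\I\omega}=O\big(\delta|\zeta|^{-1-\gamma}+\e^\theta e^{C|\zeta|}\big).
\]
Let $\Pi_N$ be the Fourier multiplier $\psi(\xi/N)$, where $\psi\in C_0^\infty(-2,2)$ equals $1$ on $[-1,1]$. It is bounded on $L^\infty$ uniformly in $N$. The multipliers $(\xi\pm\I\omega)^{-1}$ have kernels with $L^1$ norm $1/\omega$, and $\int|\zeta|^{-1-\gamma}d\xi\le C\omega^{-\gamma}$. Hence
\[
\|\Pi_NI_0\|_\infty\le C\delta\omega^{-\gamma}+C\e^\theta e^{C(N+\omega)}.
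\]
Fix $\omega$ so that the first term is at most $\delta/4$. The function $I_0=(e^{\I\omega f_1}-e^{\I\omega f_2})/(\I\omega)$ is bounded in $C^m$, so $\|I_0-\Pi_NI_0\|_\infty\le CN^{-m}$. Once $\omega\delta\le1$ we also have $\|I_0\|_\infty\ge\delta/2$. Therefore
\[
\delta\le C\big(N^{-m}+\e^\theta e^{CN}\big).
\]
Taking $N=c|\log\e|$ with $c$ small gives $\delta\le C|\log\e|^{-m}$.

\medskip\noindent\emph{Step 2: comparing the obstacles.}
Fix a component of $D$, and write $D_1,D_2$ for the components converging to it. Mollify its boundary to get a smooth curve $\gamma_*$ with exterior normal $\nu_*$. If the mollification is fine enough, then in the coordinates $X(\vartheta,\varrho)=\gamma_*(\vartheta)+\varrho\nu_*(\vartheta)$ the curves $\pa D_j$ are graphs $\varrho=g_j(\vartheta)$, with $g_j$ bounded in $C^s$. Put
\[
h=g_2-g_1,\qquad l(\vartheta)=\lambda_2(X(\vartheta,g_2))-\lambda_1(X(\vartheta,g_1)),\qquad L=\max\big(\|h\|_\infty^{1/s},\|l\|_\infty^{1/\mu}\big),
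\]
with $l=0$ in the sound-soft case. Then $L\to0$. Let $\mu'=\min(\mu,1)$. The left sides of \eqref{est2} are at most $L^s$ and $L^\mu+CL^{s\mu'}\le CL^\mu$. So it suffices to derive a contradiction from
\begin{equation}\label{contra}
L|\log\e|\to\infty.
\end{equation}
By interpolation,
\begin{equation}\label{interp}
\|h'\|_\infty\le C\|h\|_\infty^{1-1/s}\le CL^{s-1},\qquad|l(\vartheta)-l(\vartheta')|\le CL^{\mu-\mu'}|\vartheta-\vartheta'|^{\mu'}.
\end{equation}

Fix $0<\tau<1$ and put $\ell=\tau L$. Below, $O(\cdot)$ and $o(\cdot)$ may depend on $\tau$, while $c$ and $C$ do not. Take $\psi\in C_0^\infty(-1,1)$ with $\psi(0)=1$, and define
\[
\Psi=\mathrm{id}+V,\qquad V(X(\vartheta,\varrho))=h(\vartheta)\,\psi\Big(\frac{\varrho-g_1(\vartheta)}{\ell}\Big)\nu_*(\vartheta).
\]
Then
\[
|\nabla V|\le C\Theta,\qquad\Theta:=\|h\|_\infty/\ell+\|h'\|_\infty=O(L^{s-1}).
\]
So $\Psi$ is a diffeomorphism from the exterior of $D_1$ onto that of $D_2$. It is the identity there outside the strip $\mathcal N=\{0\le\varrho-g_1<\ell\}$.

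Choose $p_1\in\pa D_1$ and put $p_2=\Psi(p_1)$. Let $Z_j$ map $\T\times(0,\infty)$ conformally onto the exterior of $D_j$, with $y=0$ corresponding to $\pa D_j$ and $Z_j(0,0)=p_j$. Let $0<\alpha<\min(s-1,1)$. By Kellogg's theorem \cite[Section 3.3]{Po} and the boundary Schauder estimate \cite[Section 8.11]{GT} for the Green's function $y\circ Z_j^{-1}$, the maps $Z_j$ are bounded in $C^{1,\alpha}(y\le1)$ and $|Z_j'|\ge c$. By compactness and uniqueness of the normalized map, $Z_1-Z_2\to0$ in $C^1(y\le1)$.

Apply Lemma \ref{packet} with $\tilde q=\kappa_2^2|Z_j'|^2$ for $y<1$, $\tilde q=0$ for $y>1$, and $\tilde\lambda=|Z_j'|\,\lambda_j\circ Z_j$. Transported by $Z_j$, it gives solutions $v_j$ of the equation and boundary condition of $\Sc_j$ near $\pa D_j$. Let $\chi$ be a fixed cut-off equal to $1$ near the closure of the limit component and supported in a small neighborhood of it. Put $\tilde v_2=v_2\circ\Psi$. Test the equation for $v_1$ with $\chi^2\tilde v_2$, test the pulled-back equation for $v_2$ with $\chi^2v_1$, and subtract. By \eqref{wron},
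\begin{equation}\label{form}
F[\phi_1,\phi_2]=\int_{\mathcal N}\big[(A-I)\nabla v_1\cdot\nabla\tilde v_2-\kappa_2^2(J-1)v_1\tilde v_2\big]dx-\I\int_{\pa D_1}(J_\pa\,\lambda_2\circ\Psi-\lambda_1)v_1\tilde v_2\,ds.
\end{equation}
Here $J$ and $J_\pa$ are the area and length Jacobians of $\Psi$, both equal to $1+O(\Theta)$, and
\[
A=J(\nabla\Psi)^{-1}(\nabla\Psi)^{-T}=I+(\operatorname{div}V)I-\nabla V-\nabla V^T+O(\Theta^2).
\]
The boundary term is absent in the sound-soft case. By \eqref{key} and \eqref{contra}, the left side of \eqref{form} is $O(\e^\theta e^{C/\ell})=o(L^s)$.

Put $U_1=U\circ Z_1^{-1}$ and $U_2=U\circ Z_2^{-1}\circ\Psi$. By \eqref{decay},
\[
\|\nabla U_j\|_{L^2(\mathcal N)}=O(1),\qquad\|U_j\|_{L^2(\mathcal N)}=O(\ell),\qquad\|U_j\|_{L^2(\pa D_1)}=O(\ell^{1/2}).
\]
By Lemma \ref{packet}, $v_1-U_1$ and $\tilde v_2-U_2$ are $O(\ell)$ in $H^1(\mathcal N)$ and $O(\ell^{3/2})$ in $L^2(\pa D_1)$. Hence
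\begin{equation}\label{reim}
\int_{\mathcal N}(A-I)\nabla U_1\cdot\nabla U_2\,dx-\I\int_{\pa D_1}l\,U_1U_2\,ds=O(\Theta\ell+L^\mu\ell^2)+o(L^s).
\end{equation}
Both integrals are real, so each obeys this bound separately. The map $Z_2^{-1}\circ\Psi\circ Z_1$ fixes the origin, and its derivative tends uniformly to $I$. So \eqref{decay} also gives
\begin{equation}\label{close}
\|\nabla(U_2-U_1)\|_{L^2(\mathcal N)}=o(1),\qquad\|U_2-U_1\|_{L^2(\pa D_1)}=o(\ell^{1/2}).
\end{equation}

\medskip\noindent\emph{Step 3: the shape.}
Since $U_1$ is harmonic,
\[
\big((\operatorname{div}V)I-\nabla V-\nabla V^T\big)\nabla U_1\cdot\nabla U_1=\operatorname{div}\big(|\nabla U_1|^2V-2(V\cdot\nabla U_1)\nabla U_1\big).
\]
The function $U_1$ is $C^1$ up to $\pa D_1$ and satisfies the Dirichlet or Neumann condition there. So the integral of this expression over $\mathcal N$ is $\pm\int_{\pa D_1}(V\cdot\nu)|\nabla U_1|^2ds$, which is Hadamard's formula. Since $\mu+2>s-1$, the real part of \eqref{reim} and \eqref{close} give
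\[
\int_{\pa D_1}h\,(\nu_*\cdot\nu)|\nabla U_1|^2ds=o(L^{s-1}).
\]
Choose $p_1$ where $|h|$ is largest. We have $\nu_*\cdot\nu\ge c$ and $\int_{\pa D_1}|\nabla U_1|^2ds\ge c/\ell$, while $\int_{\pa D_1}|x-p_1||\nabla U_1|^2ds\le C$ by \eqref{decay}. By \eqref{interp}, the displayed integral has modulus at least $c\|h\|_\infty/\ell-CL^{s-1}$. Thus $\limsup\|h\|_\infty/L^s\le C\tau$. Since $\tau$ is arbitrary, $\|h\|_\infty=o(L^s)$. In the sound-soft case this contradicts the definition of $L$.

\medskip\noindent\emph{Step 4: the impedance.}
Now $\|l\|_\infty=L^\mu$ eventually, and $\Theta=o(L^{s-1})$ by Step 3 and \eqref{interp}. Choose $p_1$ where $|l|$ is largest. Since $\mu\le s-1$, the imaginary part of \eqref{reim} and \eqref{close} give
\[
\int_{\pa D_1}l\,U_1^2\,ds=o(L^\mu\ell).
\]
By \eqref{decay} and \eqref{interp}, this integral has modulus at least $(c-C\tau^{\mu'})L^\mu\ell$. For small $\tau$ we have a contradiction.
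\end{proof}

\subsection{The case of an inhomogeneous medium $n(x)$}

We use Bukhgeim's solutions \cite{Bu}, averaging over the center of the phase as in \cite{BIY}.

\begin{theorem}\label{main2}
There are $C,\theta,\e_0>0$, depending only on the a priori data, with the following property. If two admissible scatterers have penetrable objects and $\e\le\e_0$, then \eqref{est1} holds and
\[
\|n_1-n_2\|_{L^2}\le C|\log\e|^{-\sigma}.
\]
For penetrable scatterers that are not assumed admissible, $\e=0$ still implies $n_1=n_2$.
\end{theorem}

\begin{proof}
Take a sequence as at the start of this section. Step 1 above applies without change. For the index, choose $\chi$ equal to $1$ near $K_f$ and supported below the limit interface. Then $\chi^2Q=\kappa_2^2(n_1-n_2)=:Q_0$. Let $\chi_0$ be a cut-off equal to $1$ near $\supp\chi$ and supported in a disc $B$. Put $\tilde q_j=\chi_0\kappa_2^2n_j$.

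For $z_0\in\mathbb C$ and large $\tau$, let $\varphi=2\re(z-z_0)^2$. For $g$ supported in a fixed disc we have the two estimates
\begin{gather}
\|\Ca(e^{\pm\I\tau\varphi}g)\|_{L^4(B)}\le C\tau^{-3/4}\|g\|_{W^{1,4}},\label{b1}\\
\int_{|z_0|<R}\|\Ca(e^{\pm\I\tau\varphi}g)\|_{L^2(B)}^2\,dz_0\le C_R\,\tau^{-2}\log\tau\,\|g\|_{L^2}^2,\label{b2}
\end{gather}
and likewise for $\ov\Ca$. For \eqref{b1}, split $g=g'+g''$ by a smooth cut-off to $|z-z_0|\le\tau^{-1/2}$. The part $g'$ near $z_0$ has $L^{4/3}$ norm at most $C\tau^{-3/4}\|g\|_{W^{1,4}}$. With $g_1=g''/(\pm2\I\tau\,\ov{(z-z_0)})$ we have
\[
\Ca(e^{\pm\I\tau\varphi}g'')=e^{\pm\I\tau\varphi}g_1-\Ca(e^{\pm\I\tau\varphi}\ov\pa g_1),\qquad\|g_1\|_{L^4}+\|\ov\pa g_1\|_{L^{4/3}}\le C\tau^{-3/4}\|g\|_{W^{1,4}}.
\]
For \eqref{b2}, expanding the square in $\varphi$ gives
\begin{equation}\label{planch}
\tau^2\int_{|z_0|<R}\Big|\int ge^{\I\tau\varphi}dx\Big|^2dz_0=\frac1{16}\int_{|\xi|<4\tau R}|\hat g_\tau(\xi)|^2d\xi,\qquad g_\tau=ge^{2\I\tau\re z^2}.
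\end{equation}
Split the Cauchy kernel at distance $1/\tau$. The inner part has $L^1$ norm $C/\tau$. To the outer part, whose squared $L^2$ norm is at most $C\log\tau$, apply \eqref{planch} and Plancherel's theorem. This proves \eqref{b2}.

By \eqref{b1}, the equation
\[
r_1=-\tfrac14\Ca\Big(\chi_0e^{-\I\tau\varphi}\,\ov\Ca\big(e^{\I\tau\varphi}\tilde q_1(1+r_1)\big)\Big)
\]
has a solution with $\|r_1\|_{L^4(B)}\le C\tau^{-3/4}$. Then $v_1=e^{\I\tau(z-z_0)^2}(1+r_1)$ solves $\Delta v_1+q_1v_1=0$ near $\supp\chi$. Define $v_2=e^{\I\tau(\ov z-\ov{z_0})^2}(1+r_2)$ in the same way, with $\tilde q_2$ and with $\Ca,\ov\Ca$ interchanged. By \eqref{ident} and \eqref{key},
\begin{equation}\label{bid}
\tau\int Q_0e^{\I\tau\varphi}(1+r_1+r_2+r_1r_2)\,dx=O(\e^\theta e^{C_R\tau}),\qquad|z_0|<R.
\end{equation}
The term with $r_1r_2$ is at most $C\tau^{-1/2}\|Q_0\|_{L^2}$. By Fubini's theorem, the term with $r_1$ is at most
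\begin{equation}\label{cross}
C\tau\,\|\Ca(e^{\I\tau\varphi}Q_0)\|_{L^2(B)}\,\big\|\ov\Ca\big(e^{\I\tau\varphi}\tilde q_1(1+r_1)\big)\big\|_{L^2(B)},
\end{equation}
and similarly for $r_2$. Mollify $\tilde q_1\in H^\sigma\cap L^\infty$ at scale $\tau^{-1/2}$ and use \eqref{b1}. This shows that the last factor is $O(\tau^{-\gamma})$ uniformly in $z_0$, where $\gamma=\min(\sigma/2,1/4)$. Take the $L^2$ norm of \eqref{bid} over $|z_0|<R$ and use \eqref{b2} and \eqref{planch}:
\[
\|\hat Q_{0,\tau}\|_{L^2(|\xi|<4\tau R)}\le C_R\tau^{-\gamma}\sqrt{\log\tau}\,\|Q_0\|_{L^2}+C_R\e^\theta e^{C_R\tau}.
\]
Leibniz' rule and interpolation give $\|Q_{0,\tau}\|_{H^\sigma}\le C(\|Q_0\|_{H^\sigma}+\tau^\sigma\|Q_0\|_{L^2})$. Hence
\[
\|\hat Q_{0,\tau}\|_{L^2(|\xi|>4\tau R)}\le C(\tau R)^{-\sigma}+CR^{-\sigma}\|Q_0\|_{L^2}.
\]
Since $\|Q_{0,\tau}\|_{L^2}=\|Q_0\|_{L^2}$, the terms containing $\|Q_0\|_{L^2}$ can be absorbed by fixing $R$ large and then taking $\tau$ large. Thus $\|Q_0\|_{L^2}\le C(\tau^{-\sigma}+\e^\theta e^{C\tau})$, and $\tau=c|\log\e|$ gives the estimate.

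Finally, let $n_j$ be merely bounded and $\e=0$. By Theorems \ref{unique} and \ref{bulk}, \eqref{bid} holds with right side zero. Apply \eqref{b2} to both $Q_0$ and $\tilde q_1$. Then \eqref{cross} tends to zero in $L^1(|z_0|<R)$, and hence so does $\tau\int Q_0e^{\I\tau\varphi}dx$. But $\frac{2\tau}\pi\int Q_0e^{\I\tau\varphi}dx\to Q_0(z_0)$ in $L^2$ by \cite[Lemma 3.3]{BIY}. So $Q_0=0$.
\end{proof}

\section{Optimality of the exponents}

Instability examples with oscillating boundaries go back to \cite{Al}, and rotations are used for media in \cite{Ph}. An interface with a compactly supported perturbation has no such symmetry and needs a further argument.

\begin{theorem}\label{optimal}
Let $M$ be sufficiently large, and let $m'>m$. For each of the inequalities
\begin{gather*}
d_H(\pa D_1,\pa D_2)\ge c|\log\e|^{-s},\qquad\|\lambda_1-\lambda_2\|_{L^\infty(\pa D_1)}\ge c|\log\e|^{-\mu},\\
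\|n_1-n_2\|_{L^2}\ge c|\log\e|^{-\sigma},\qquad\|f_1-f_2\|_\infty\ge c|\log\e|^{-m'}
\end{gather*}
there is a sequence of pairs of distinct admissible scatterers that satisfies it and has $\e\to0$.
\end{theorem}

\begin{proof}
We use a gluing argument. Let $\chi\in C_0^\infty(x_2<b)$ equal $1$ near the set where $\Sc_1$ and $\Sc_2$ differ. Put $u=u_1(\cdot,x_s)$, and let $\tilde u$ solve the problem for $\Sc_2$ near $\supp\chi$. Then $u_2(\cdot,x_s)=(1-\chi)u+\chi\tilde u+\G_2[\Delta,\chi](\tilde u-u)$. Therefore
\begin{equation}\label{glue}
\e\le C\sup_{x_s}\|\tilde u-u\|_{H^1(\supp\nabla\chi)}.
\end{equation}

\noindent\emph{The embedded object.}
Take $f=0$ and polar coordinates $(r,\vartheta)$ about $(0,-4)$. Let $\psi\in C_0^\infty(\frac12,\frac32)$ be real with $\psi(1)=1$. Define $\Sc_1$ by one of
\[
\pa D=\{r=1+N^{-s}\cos N\vartheta\},\qquad\lambda=1+N^{-\mu}\psi(r)\cos N\vartheta,\qquad n=1+N^{-\sigma}\psi(r)\cos N\vartheta.
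\]
In the first case $D$ is sound-soft or has constant impedance, and in the second $D=\{r<1\}$. Define $\Sc_2$ by reversing the sign of the cosine. These scatterers are admissible for large $N$, and their distances are at least $cN^{-s}$, $cN^{-\mu}$ and $cN^{-\sigma}$ respectively.

Let $\mathcal Rv(r,\vartheta)=v(r,\vartheta+\pi/N)$. In the disc $r<7/2$, the operator $\mathcal R$ takes solutions for $\Sc_1$ to solutions for $\Sc_2$, and $\mathcal R^2$ preserves solutions for $\Sc_1$. Decompose $u=\sum_{-N/2<k\le N/2}u^{(k)}$ with $\mathcal R^2u^{(k)}=e^{2\pi\I k/N}u^{(k)}$. Then $\tilde u=\sum e^{-\pi\I k/N}\mathcal Ru^{(k)}$ is a solution for $\Sc_2$. Its angular Fourier coefficient of order $k+jN$ is $(-1)^j$ times that of $u$. So $\tilde u-u$ contains only modes of order at least $N/2$ in modulus. On $2\le r\le3$ the function $u$ is analytic with uniform bounds, so $\tilde u-u=O(e^{-cN})$ in $H^1$ there. By \eqref{glue}, $\e\le Ce^{-cN}$, which gives the first three inequalities.

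\medskip\noindent\emph{The interface.}
Let $N$ be even and $f_0(t)=N^{-m}\cos Nt$. Let $q^0$ be the two-valued coefficient with interface $f_0$ on the cylinder $\T\times(-y_0,y_0)$. Here $y_0<b$ is so small that $-\Delta-q^0$ with Dirichlet conditions is uniformly coercive. Fix $\psi\in C_0^\infty(-y_0/2,y_0/2)$ equal to $1$ near $0$. For real $g\in C^1(\T)$ of small norm put
\[
\Psi_g(x)=\big(x_1+N^{-1}g(x_1)\cos(Nx_1/2)\psi(x_2),\ x_2\big).
\]
Let $L_g(x,y)$ be the Dirichlet Green's function for the coefficient $q^0\circ\Psi_g^{-1}$ on the cylinder. Since $|\nabla\Psi_g-I|\le C\|g\|_{C^1}$, the bilinear form pulled back by $\Psi_g$ is holomorphic and coercive for complex $g$ in a ball of $C^1$ that does not depend on $N$. Let $x,y$ range over two discs at different heights in $\{y_0/2<x_2<y_0\}$. There $L_g$ solves the Helmholtz equation in each variable. So $L_g(x,y)$ is holomorphic in $(g,x_1,y_1)$, with $x_1,y_1$ in a fixed complex neighborhood of $\T$, and is bounded uniformly in $N$.

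Put $\varsigma=m'/m>1$. Fix $g\ge0$ of small $C^1$ norm and of Gevrey order $\varsigma$, supported in $(-1,1)$, with $g(0)>0$. The function
\[
E(\tau)=L_{g(\cdot-\tau)}\big(x+(\tau,0),\,y+(\tau,0)\big)
\]
is the composition of a bounded holomorphic map with a Gevrey curve. Hence $|E^{(k)}|\le C^{k+1}k!^{\varsigma}$ uniformly in $N$. On the other hand, translating the cylinder by $\tau$ shows that $E(\tau)$ is the Green's function at $(x,y)$ with the original $g$, and with $x_1$ replaced by $x_1+\tau$ in the two cosines. So $E$ has period $4\pi/N$, and $E(2\pi/N)=L_{-g}(x,y)$. The oscillation of a function with this period is at most $(C/N)^k\|E^{(k)}\|_\infty$ for every $k\ge1$. Optimizing in $k$,
\[
|L_g(x,y)-L_{-g}(x,y)|\le C\exp(-cN^{1/\varsigma}).
\]
Let $O=(-3,3)\times(-y_0,y_0)$ and $\Sigma_0=[-1,1]\times\{0\}$. For large $N$ the two coefficients agree on any fixed compact subset of $O\setminus\Sigma_0$. Apply (P) twice, as in Theorem \ref{bulk}. It follows that $L_g-L_{-g}:L^2(K)\to H^1(K)$ obeys a bound of the same form for every compact $K\subset O\setminus\Sigma_0$.

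Let $f_1,f_2$ be the functions whose graphs are the images of the graph of $f_0$ under $\Psi_g$ and $\Psi_{-g}$. Multiply them by a fixed cut-off equal to $1$ on $[-3,3]$, and take no embedded object. The functions $N^mf_j(\cdot/N)$ have uniformly bounded derivatives of every order, so the $f_j$ are bounded in $C^m$. At $t=g(0)/N$ we have $f_1(t)=N^{-m}$ and $f_2(t)\le N^{-m}\cos g(0)$. So $\|f_1-f_2\|_\infty\ge cN^{-m}$.

Let $\chi_1\in C_0^\infty(O)$ equal $1$ near $\Sigma_0$, and put $\phi=-[\Delta,\chi_1]u$. Then $\chi_1u=L_g\phi$. In the interior of $\{\chi_1=1\}$ the function $\tilde u=L_{-g}\phi$ is a solution for $\Sc_2$. Using \eqref{glue} with $\chi$ supported there, we get $\e\le C\exp(-cN^{1/\varsigma})$. This gives the last inequality.
\end{proof}

\section{Phaseless data and finitely many measurements}

\begin{theorem}\label{data}
Let $\Sc_1$ and $\Sc_2$ be admissible.
\begin{itemize}
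\item[(i)] If $\big||u_1(x,x_s)|-|u_2(x,x_s)|\big|\le\e'<1$ for all $x\ne x_s$ in $\Gamma_{b,a}$, then $\e\le C(\e')^\theta$. Hence Theorems \ref{main1} and \ref{main2} hold with $\e'$ in place of $\e$.
\item[(ii)] If $u_1^s(x,x_s)=u_2^s(x,x_s)$ for $N$ distinct receivers $x$ and $N$ distinct sources $x_s$, placed anywhere on $\Gamma_{b,a}$, then $\e\le Ce^{-cN}$. Hence, for large $N$, the errors in $f$, $\pa D$, $\lambda$ and $n$ are $O(N^{-m})$, $O(N^{-s})$, $O(N^{-\mu})$ and $O(N^{-\sigma})$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $x=(t,b)$ and $x_s=(t',b)$. By interior estimates, $u_j^s$ extends holomorphically in $(t,t')$ to a fixed complex neighborhood of $[-a,a]^2$, with a uniform bound.

(i) In this part, small means at most $C(\e')^\theta$. For $t>t'$,
\[
u_j=-\tfrac1{2\pi}J_0(\kappa_1(t-t'))\log(t-t')+A_j+\I B_j,
\]
where $A_j,B_j$ are real for real arguments and have bounded holomorphic extensions. Green's identity shows that the flux in (G2) of $u_j(\cdot,x_s)$, for $x_s=(0,b)$, is at most $B_j(0,0)$. So $B_j(0,0)>0$ by (G2) and unique continuation, and $B_j(0,0)\ge c$ by compactness. Fix a small $r_0$ so that $B_j\ge c/2$ and $J_0\ge1/2$ for real $|t|,|t'|\le2r_0$. The function
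\[
|u_1|^2-|u_2|^2=-\tfrac1\pi J_0(\kappa_1(t-t'))\log(t-t')\,(A_1-A_2)+A_1^2-A_2^2+B_1^2-B_2^2
\]
is small for $r_0/2\le t-t'\le r_0$, $|t'|\le r_0$. Continue it in $t$ once around $t'$. By the two-constants theorem it stays small, and it changes by $-2\I J_0\cdot(A_1-A_2)$. So $A_1-A_2$ is small on this set. Hence so are $B_1^2-B_2^2$ and $B_1-B_2$. The two-constants theorem in each variable extends the smallness of $u_1^s-u_2^s$ to $[-a,a]^2$.

(ii) After a conformal change of each variable, $F$ is holomorphic and uniformly bounded on the closed bidisc, and the segment lies in $\{|t|\le\rho\}$ for a fixed $\rho<1$. Let $P_1,P_2$ be the Blaschke products vanishing at the receivers and at the sources. Then $|P_j|\le e^{-cN}$ on $\{|t|\le\rho\}$. For $|t|\le\rho$ put
\[
R(t,t')=F(t,t')-\frac{P_1(t)}{2\pi\I}\int_{|w|=1}\frac{F(w,t')}{P_1(w)(w-t)}\,dw.
\]
Then $|F-R|\le C|P_1(t)|$. The function $R(t,\cdot)$ is bounded, and by Cauchy's formula it vanishes at the sources. So $|R|\le C|P_2(t')|$, and $\e\le Ce^{-cN}$.
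\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} G. Alessandrini, Examples of instability in inverse boundary-value problems, \emph{Inverse Problems} 13 (1997), 887--897.
\bibitem{ABRV} G. Alessandrini, E. Beretta, E. Rosset and S. Vessella, Optimal stability for inverse elliptic boundary value problems with unknown boundaries, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 29 (2000), 755--806.
\bibitem{AD} G. Alessandrini and M. Di Cristo, Stable determination of an inclusion by boundary measurements, \emph{SIAM J. Math. Anal.} 37 (2005), 200--217.
\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset and S. Vessella, The stability for the Cauchy problem for elliptic equations, \emph{Inverse Problems} 25 (2009), 123004.
\bibitem{BHY} G. Bao, G. Hu and T. Yin, Time-harmonic acoustic scattering from locally perturbed half-planes, \emph{SIAM J. Appl. Math.} 78 (2018), 2672--2691.
\bibitem{BIY} E. Bl{\aa}sten, O. Yu. Imanuvilov and M. Yamamoto, Stability and uniqueness for a two-dimensional inverse boundary value problem for less regular potentials, \emph{Inverse Probl. Imaging} 9 (2015), 709--723; arXiv:1504.02207.
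\bibitem{Br} R. M. Brown, Recovering the conductivity at the boundary from the Dirichlet to Neumann map: a pointwise result, \emph{J. Inverse Ill-Posed Probl.} 9 (2001), 567--574.
\bibitem{Bu} A. L. Bukhgeim, Recovering a potential from Cauchy data in the two-dimensional case, \emph{J. Inverse Ill-Posed Probl.} 16 (2008), 19--33.
\bibitem{CH} P.-M. Cutzach and C. Hazard, Existence, uniqueness and analyticity properties for electromagnetic scattering in a two-layered medium, \emph{Math. Methods Appl. Sci.} 21 (1998), 433--461.
\bibitem{DR} M. Di Cristo and L. Rondi, Examples of exponential instability for elliptic inverse problems, arXiv:math/0303126.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{Ik} M. Ikehata, Reconstruction of the support function for inclusion from boundary measurements, \emph{J. Inverse Ill-Posed Probl.} 8 (2000), 367--378.
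\bibitem{Is} V. Isakov, Stability estimates for obstacles in inverse scattering, \emph{J. Comput. Appl. Math.} 42 (1992), 79--88.
\bibitem{KK} A. Kirsch and R. Kress, Uniqueness in inverse obstacle scattering, \emph{Inverse Problems} 9 (1993), 285--299.
\bibitem{LY} J. Li and J. Yang, Simultaneous recovery of a locally rough interface and the embedded obstacle with the reverse time migration, arXiv:2211.11329.
\bibitem{LYZ} J. Li, J. Yang and B. Zhang, Near-field imaging of a locally rough interface and buried obstacles with the linear sampling method, arXiv:2009.00379.
\bibitem{LYZZ} L. Li, J. Yang, B. Zhang and H. Zhang, Uniform far-field asymptotics of the two-layered Green function in 2D and application to wave scattering in a two-layered medium, arXiv:2208.00456.
\bibitem{LZ} Y. Lu and B. Zhang, Direct and inverse scattering problems by an unbounded rough interface with buried obstacles, arXiv:1610.03515.
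\bibitem{Ma} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, \emph{Inverse Problems} 17 (2001), 1435--1444.
\bibitem{Mar} V. A. Marchenko, \emph{Sturm--Liouville Operators and Applications}, Birkh\"auser, 1986.
\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem{Si} E. Sincich, Stability for the determination of unknown boundary and impedance with a Robin boundary condition, arXiv:1004.2246.
\bibitem{WY} C. Wu and J. Yang, Direct and inverse acoustic scattering by global rough surfaces, arXiv:2406.06129.
\bibitem{YLZ} J. Yang, J. Li and B. Zhang, Simultaneous recovery of a locally rough interface and the embedded obstacle with its surrounding medium, arXiv:2102.01855.
\bibitem{Ph} \emph{Optimal logarithmic stability and finite measurements in phaseless inverse medium scattering}, preprint, arXiv:2612.50551.
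\end{thebibliography}

\end{document}
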